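\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=18mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vv}{\varepsilon}
\newcommand{\nn}{\nabla}
\newcommand{\K}{\mathscr K}
\newcommand{\LL}{\mathscr L}
\newcommand{\A}{\mathscr A}
\newcommand{\V}{\mathcal V}
\newcommand{\var}{\mathrm{var}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks

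\title[Singular Langevin dynamics with arbitrary L\'evy noise]{Necessary and sufficient conditions for ergodicity of singular Langevin dynamics with arbitrary L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Langevin dynamics of $N$ particles in $\R^d$, $d\ge2$, with Lennard-Jones or Coulomb interaction and a confining potential of order $|x|^a$. The noise is any non-degenerate L\'evy process, centred if $a\le1$ and the mean exists. For every $a>0$ we characterise the existence of an invariant probability measure, and exponential ergodicity, by the integrability of the large jumps. We also find the exact rate of convergence in the polynomial regime. The noise need not have a density, any symmetry or infinitely many jumps, so the process may be neither strong Feller nor topologically irreducible. In place of these properties we prove a local Dobrushin condition, by varying the times of large bursts of jumps.

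\medskip
\noindent\textbf{Keywords:} Langevin dynamics; L\'evy noise; singular potential; exponential ergodicity; polynomial ergodicity; Dobrushin condition

\smallskip
\noindent\textbf{MSC 2020:} 60J76, 37A25, 60K35
\end{abstract}
\maketitle

\section{Introduction and Main Result}

Consider $N$ particles in $\R^d$ with positions $X_t=(X^{(1)}_t,\dots,X^{(N)}_t)$ and velocities $V_t$, subject to friction $\gamma>0$ and to a random force. Their motion is governed by the Langevin equation
\begin{equation}\label{sde}
\begin{cases}
\dd X_t=V_t\,\dd t,\\
\dd V_t=-\big(\gamma V_t+\nn U(X_t)\big)\,\dd t+\dd Z_t,
\end{cases}
\end{equation}
where $Z=(Z^{(1)},\dots,Z^{(N)})$ is a L\'evy process in $\R^{Nd}$ and
\begin{equation}\label{pot}
U(x)=\sum_{i=1}^NU_c(x^{(i)})+\sum_{1\le i<j\le N}U_I(x^{(i)}-x^{(j)}).
\end{equation}
The potential $U_c$ confines the particles, and $U_I$ blows up at the origin. The state space is $\K=\mathscr D\times\R^{Nd}$, where $\mathscr D=\{x:x^{(i)}\ne x^{(j)}\text{ for }i\ne j\}$. We write $P_t(z,\cdot)$ for the transition kernel, with $z=(x,v)$.

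For Brownian noise, exponential ergodicity goes back to \cite{MSH,Wu} when $U$ is regular. It was proved for Lennard-Jones interactions by Herzog and Mattingly \cite{HM}, and for Coulomb interactions by Lu and Mattingly \cite{LM}.

For jump noise, the closest work is that of Bao, Fang and Wang \cite{BFW}. They treat both singular potentials when the confinement is at least quadratic and the $Z^{(i)}$ are independent rotationally invariant stable processes. Their proof goes through the strong Feller property and irreducibility, and they raise the problem of covering a wide class of L\'evy noises \cite[Remark 1.2(iii)]{BFW}. Without singularities, Bao and Wang \cite{BW} obtain exponential ergodicity in a Wasserstein-type distance, for L\'evy measures that overlap sufficiently with their small translates. Batisse, Guillin, Nectoux and Wu \cite{BGNW} allow discontinuous drifts; their ergodic theorem is again for rotationally invariant stable noise and a locally bounded force, with at least quadratic confinement.

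Irregular noise has been studied for general SDEs. Kulik \cite{Kulik} proved exponential ergodicity of scalar dissipative equations for every non-zero L\'evy measure with a positive moment. In higher dimension his criterion assumes that one point is accessible from everywhere, as does the criterion of Nersesyan and Raqu\'epas \cite{NR}. For \eqref{sde} this is a serious hypothesis: $U$ may have many wells, and the jumps may be one-sided and confined to a lattice.

In this paper we impose no regularity on the noise, allow every power-like confinement, and obtain conditions that are necessary as well as sufficient. Let $(\mathsf b,A,\nu)$ be the drift, the Gaussian covariance and the L\'evy measure of $Z$. The components $Z^{(i)}$ may be dependent. We call $Z$ \emph{non-degenerate} if $\<l,Z_1\>$ is non-constant for every $l\ne0$. Equivalently, $\operatorname{supp}\nu$ and the range of $A$ together span $\R^{Nd}$.

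For a signed measure $\eta$ put $\|\eta\|_\V=\sup_{|f|\le\V}|\eta(f)|$ and $\|\eta\|_\var=\|\eta\|_1$. The process is \emph{exponentially ergodic} if there are an invariant probability measure $\mu$, a constant $\lambda>0$ and a finite function $C$ such that $\|P_t(z,\cdot)-\mu\|_\var\le C(z)\e^{-\lambda t}$ for all $z$ and $t$. We write $f\simeq g$ if $f/g$ lies between two positive constants. Let $H(x,v)=1+\frac12|v|^2+U(x)-\inf U$, and for $r\ge1$ let
\[
\varphi(r)=\begin{cases}r^{2-a},&0<a<2,\\ 1+\log r,&a\ge2.\end{cases}
\]
This is the order of the time needed to relax after a jump of size $r$.

\begin{theorem}\label{thm1}
Let $d\ge2$, $N\ge1$ and $U_c(y)=c_0(1+|y|^2)^{a/2}$ with $c_0,a>0$. Let $U_I$ be either
\begin{itemize}
\item the {\bf Lennard-Jones potential} $c_1|y|^{-12}-c_2|y|^{-6}$ with $c_1,c_2>0$, or
\item the {\bf Coulomb potential} $|y|^{2-d}$ for $d\ge3$, and $-\log|y|$ for $d=2$.
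\end{itemize}
Let $Z$ be a non-degenerate L\'evy process. If $a\le1$ and $\Ee|Z_1|<\infty$, assume that $\Ee Z_1=0$.
\begin{itemize}
\item[{\rm(i)}] An invariant probability measure $\mu$ exists if and only if
\begin{equation}\label{M}
\int_{|u|>1}\varphi(|u|)\,\nu(\dd u)<\infty.
\end{equation}
It is then unique, and $\|P_t(z,\cdot)-\mu\|_\var\to0$ locally uniformly in $z\in\K$.
\item[{\rm(ii)}] The process is exponentially ergodic if and only if $a\ge1$ and, for some $\vv>0$,
\begin{equation}\label{EM}
\int_{|u|>1}\e^{\vv\varphi(|u|)}\,\nu(\dd u)<\infty.
\end{equation}
\item[{\rm(iii)}] Let $a\ge2$ and $\theta>0$. There are an invariant probability measure $\mu$ and $C,\lambda>0$ with
\begin{equation}\label{weighted}
\|P_t(z,\cdot)-\mu\|_{H^{\theta/2}}\le CH(z)^{\theta/2}\e^{-\lambda t},\qquad z\in\K,\ t\ge0,
\end{equation}
if and only if $\int_{|u|>1}|u|^\theta\,\nu(\dd u)<\infty$.
\item[{\rm(iv)}] If $\nu(|u|>R)\simeq\varphi(R)^{-p}$ for large $R$, where $p>1$, then for each $z\in\K$
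\[
\|P_t(z,\cdot)-\mu\|_\var\simeq t^{1-p},\qquad t\ge1.
\]
\end{itemize}
\end{theorem}

For stable noise, $\nu(|u|>R)\simeq R^{-\alpha}$, and the theorem takes the following form.

\begin{corollary}\label{cor}
Let the $Z^{(i)}$ be independent rotationally invariant $\alpha_i$-stable processes with $\alpha_i\in(0,2)$, and put $\alpha=\min_i\alpha_i$.
\begin{itemize}
\item If $a\ge2$, then \eqref{weighted} holds if and only if $\theta<\alpha$.
\item If $2-\alpha<a<2$, then $\|P_t(z,\cdot)-\mu\|_\var\simeq t^{-(a+\alpha-2)/(2-a)}$ for each $z$ and $t\ge1$.
\item If $a\le2-\alpha$, then there is no invariant probability measure.
\end{itemize}
\end{corollary}

\begin{remark}
\begin{itemize}
\item[(i)] The conclusion of \cite[Theorem 1.1]{BFW} is the ``if'' part of the first case of Corollary \ref{cor}. The logarithmic moment in \eqref{M} is the classical condition for Ornstein--Uhlenbeck processes \cite{SY}. The threshold $a+\alpha>2$ was found for one overdamped particle on the line in \cite{DSC}.

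\item[(ii)] Non-degeneracy cannot be dropped. Suppose that all $Z^{(i)}$ take values in a hyperplane $E\ni0$ of $\R^d$. By forward and backward uniqueness, both $\K\cap E^{2N}$ and its complement are invariant, so $P_t(z,\cdot)$ cannot converge in total variation to the same limit for all $z$. In particular, for independent copies of one symmetric L\'evy process, non-degeneracy is necessary for such convergence.

\item[(iii)] The route of \cite{BFW} is not available here. Let the coordinates of $Z$ be independent Poisson processes. Then $P_t(z,\cdot)$ has an atom that moves with $z$, so the strong Feller property fails. If also $a=2$ and $\gamma^2>8c_0$, the centre of mass is an overdamped oscillator receiving positive kicks. Started at rest at the origin, it never leaves the positive orthant, so topological irreducibility fails too.

\item[(iv)] Using the jump times as a source of smoothness is an idea of Kulik \cite{Kulik}. Deducing a lower bound on a law from a robust covering property comes from the method of solid controllability \cite{AKSS,NR}. What is new is the construction in Lemma \ref{control}, which needs no accessible point and uses only the jumps that the noise actually has. Lower bounds on rates through the tails of $\mu$ appear in \cite{Hairer,BM}.

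\item[(v)] We do not treat a non-zero mean when $a\le1$, where the mean competes with a bounded confining force. Nor do we treat noise that acts on only some particles; see \cite{MNR} for first-order systems of that kind. For $d=1$ and $N\ge2$ the order of the particles is preserved, so uniqueness fails on $\K$.
\end{itemize}
\end{remark}

Section \ref{sec2} constructs two functions, which bound the speed of relaxation from both sides. Section \ref{sec3} proves the local Dobrushin condition. Section \ref{sec4} proves Theorem \ref{thm1} and ends with its version for general pair potentials.

\section{Lyapunov Functions and Lyapunov Conditions}\label{sec2}

Put $n=Nd$, $\bar a=a\wedge2$, $x^{ij}=x^{(i)}-x^{(j)}$ and $\mathbf n(y)=y/|y|$. Note that $\varphi'(r)\simeq r^{1-\bar a}$ and $\varphi(2r)\le4\varphi(r)$. The letters $c,C$ denote positive constants that may change from line to line. From now on $d\ge2$, the noise is as in Theorem \ref{thm1}, and about \eqref{pot} we assume only the following.
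\begin{itemize}\it
\item[$({\bf H}_c)$] $U_c\in C^2(\R^d)$, and $\nn U_c(y)=ac_0|y|^{a-2}y+o(|y|^{a-1})$ as $|y|\to\infty$, where $a,c_0>0$.
\item[$({\bf H}_I)$] $U_I\in C^2(\R^d\setminus\{0\})$, and $\nn U_I(y)=o(|y|^{a-1})$ as $|y|\to\infty$. As $y\to0$,
\[
U_I(y)\to\infty,\qquad U_I(y)=O(|\nn U_I(y)|),\qquad \mathbf n(\nn U_I(y))+\mathbf n(y)\to0.
\]
\end{itemize}
Then $U$ is bounded below and its sublevel sets are compact in $\mathscr D$. Adding a constant, we assume $\inf U=1$, so that $H=\frac12|v|^2+U$.

The generator is $\LL=\LL_0+\A$, where $\LL_0f=\<v,\nn_xf\>-\<\gamma v+\nn U,\nn_vf\>$ and
\[
\A f=\<\mathsf b,\nn_vf\>+\tfrac12\operatorname{tr}(A\nn_v^2f)+\int\big(f(x,v+u)-f(x,v)-\<\nn_vf,u\>\I_{\{|u|\le1\}}\big)\,\nu(\dd u).
\]
Equation \eqref{sde} can be solved pathwise until the solution leaves all compact subsets of $\K$. If the jumps larger than $1$ are removed, then $\LL H\le C$, so there is no explosion. Restoring these jumps one at a time changes only the velocity and creates no explosion either. The solution $\Xi_t=(X_t,V_t)$ is almost surely continuous in its starting point, so $P_t$ preserves bounded continuous functions and $\Xi$ is strong Markov.

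We use It\^o's formula in two ways. Let $0\le f\in C^2(\K)$ with $\int_{|u|>1}f(x,v+u)\,\nu(\dd u)$ locally bounded. Then $f(\Xi_t)-f(\Xi_0)-\int_0^t\LL f(\Xi_s)\,\dd s$ is a local martingale.
\begin{itemize}
\item[(D1)] If $\LL f$ is bounded above, then $\Ee_zf(\Xi_\tau)\le f(z)+\Ee_z\int_0^\tau\LL f(\Xi_s)\,\dd s$ for bounded stopping times $\tau$. This follows by localisation and Fatou's lemma.
\item[(D2)] Suppose that $\nn_vf$ is bounded, and that $f$ is bounded or $\Ee|Z_1|<\infty$. Then the local martingale is a martingale. If moreover $\LL f$ is bounded below and $\mu$ is an invariant probability measure, then $\mu(\LL f)\le0$.
\end{itemize}
For the last claim, note that under $\Pp_\mu$ the variable $\Delta=f(\Xi_1)-f(\Xi_0)$ has an integrable negative part and mean $\mu(\LL f)$. Apply Fatou's lemma to the centred variables $f(\Xi_1)\wedge k-f(\Xi_0)\wedge k\ge-\Delta^-$.

\subsection{The deterministic part}
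Let $\Phi(x)=\sum_{i<j}|x^{ij}|$, and define positive functions $\rho$ and $\sigma$ by
\[
\rho^2=C_*+H+\frac\gamma2\<x,v\>+\frac{\gamma^2}4|x|^2-\<\nn\Phi(x),v\>,\qquad \sigma^2=\frac12|v+\gamma x|^2+U(x).
\]
The term $\<x,v\>$ is classical \cite{MSH,Wu}, and the term containing $\Phi$ is due to Lu and Mattingly \cite{LM}. As $\nn\Phi$ is bounded, for large $C_*$ both functions have the form
\begin{equation}\label{form}
\varrho(x,v)=\big(\tfrac12|v+h(x)|^2+q(x)\big)^{1/2},\quad q\ge1,\qquad\text{so that}\quad|\nn_v\varrho|\le1,\quad\|\nn_v^2\varrho\|\le1/\varrho.
\end{equation}
Both have compact sublevel sets. Moreover $\rho^2\simeq H+|x|^2$ and $\sigma\le C\rho$, and $\sigma^2\simeq\rho^2\simeq H$ when $a\ge2$.

Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Fix $K\ge8/\gamma^2$; if $a\ge2$, take $K$ so large that $|x|^2<K\sigma^2$ on $\K$. Put
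\[
\psi_j=1-\chi\Big(\frac{|x|^2}{jK\sigma^2}\Big)\quad(j=1,2),\qquad D_R=\{\sigma\ge R,\ |x|^2\le2K\sigma^2\}.
\]
These cut-offs remove the states with $v\approx-\gamma x$, from which the system may relax quickly.

\begin{lemma}\label{det}
There is $R_0\ge2$ such that:
\begin{itemize}
\item[{\rm(i)}] $\LL_0\rho\le-c\rho^{\bar a-1}$ on $\{\rho\ge R_0\}$;
\item[{\rm(ii)}] $\LL_0(G(\sigma)\psi_j)\ge-CG'(\sigma)\sigma^{\bar a-1}$ on $\{\sigma\ge R_0\}$, for $j=1,2$ and every nondecreasing $C^1$ function $G\ge0$, with $C$ independent of $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $r_0\le1/\gamma$ so that $0<U_I\le C|\nn U_I|$ and $|\mathbf n(\nn U_I(y))+\mathbf n(y)|\le1/(2N)$ for $0<|y|\le r_0$. Let $\Sigma(x)=\sum_{i<j}|\nn U_I(x^{ij})|\I_{\{|x^{ij}|\le r_0\}}$. The hypotheses give
\begin{equation}\label{virial}
\begin{gathered}
c(1+|x|^a)\le U\le C(1+|x|^a+\Sigma),\\
c|x|^a-C-r_0\Sigma\le\<x,\nn U\>\le C(1+|x|^a).
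\end{gathered}
\end{equation}

(i) Write $\nn_i\Phi=\sum_{k\ne i}\mathbf n(x^{ik})$. Since $\mathbf n$ is the gradient of a convex function,
\[
\<\nn_i\Phi-\nn_j\Phi,\mathbf n(x^{ij})\>=2+\sum_{k\ne i,j}\<\mathbf n(x^{ik})-\mathbf n(x^{jk}),\mathbf n(x^{ij})\>\ge2.
\]
Also $|\nn_i\Phi-\nn_j\Phi|\le2N$. Hence $\<\nn_i\Phi-\nn_j\Phi,\nn U_I(x^{ij})\>\le-|\nn U_I(x^{ij})|$ when $|x^{ij}|\le r_0$, and so
\[
\<\nn\Phi,\nn U\>\le-\Sigma+C(1+|x|^{(a-1)^+}).
\]
A direct computation, the convexity of $\Phi$ and \eqref{virial} now give
\[
\LL_0\rho^2=-\frac\gamma2\big(|v|^2+\<x,\nn U\>\big)-\<\nn^2\Phi\,v,v\>+\<\nn\Phi,\gamma v+\nn U\>\le-cH+C.
\]
Since $H\ge c\rho^{\bar a}$, (i) follows.

(ii) We have $\LL_0\sigma^2=-\gamma\<x,\nn U\>\ge-C(1+|x|^a)$. On the support of $\psi_j$ we have $1+|x|^a\le C\sigma^{\bar a}$, and hence $\LL_0\sigma\ge-C\sigma^{\bar a-1}$. It remains to show that $\LL_0\psi_j\ge0$ for large $\sigma$. For $a\ge2$ this is trivial, as $\psi_j=1$. For $a<2$ we need only consider the region $K\sigma^2\le|x|^2\le4K\sigma^2$. There $|v+\gamma x|\le\gamma|x|/2$, so $\LL_0|x|^2\le-\gamma|x|^2$. Thus $\LL_0\log(|x|^2/\sigma^2)\le-\gamma+C\sigma^{a-2}$, which is negative for large $\sigma$.
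\end{proof}

\subsection{The noise}
For $\kappa\in\{1,2\}$, call $\phi:[1,\infty)\to(0,\infty)$ a \emph{gauge of order $\kappa$} if $\phi(r)/r^{\kappa-1}$ is nondecreasing and $\phi(r)/r^\kappa$ is nonincreasing. Put $J_\phi=\int_{|u|>1}\phi(|u|)\,\nu(\dd u)$ and
\[
e_\phi(r)=\frac{\phi(r)}{r^\kappa}+\int_{|u|>1}\min\Big\{\frac{\phi(r)}{r^\kappa}|u|^\kappa,\ \phi(|u|)\Big\}\,\nu(\dd u).
\]
The function $e_\phi$ is nonincreasing and at most $\phi(1)+J_\phi$. We regard $\varphi$ as a gauge of order $1$ if $a>1$, and of order $2$ if $a\le1$. Under \eqref{M}, dominated convergence gives $e_\varphi(r)\to0$ as $r\to\infty$. If $a\le1$, then \eqref{M} also gives $\Ee|Z_1|<\infty$, and hence $\Ee Z_1=0$.

\begin{lemma}\label{noise}
Let $\phi$ be a gauge of order $\kappa$ with $J_\phi<\infty$, and assume $\Ee Z_1=0$ if $\kappa=2$. Let $\varrho\in\{\rho,\sigma\}$ and $f=G(x,\varrho)$, where
\begin{equation}\label{symbol}
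|\partial_r^kG(x,r)|\le C_0\,\phi(r)r^{-k},\qquad k=0,1,2.
\end{equation}
Then $|\A f|\le CC_0\,e_\phi(\varrho)$, where $C$ depends only on $Z$.
\end{lemma}

\begin{proof}
We may take $C_0=1$. By \eqref{form}, $|\nn_v^kf|\le C\phi(\varrho)\varrho^{-k}$ for $k\le2$. If $\kappa=2$, rewrite $\A$ with no drift and with all jumps compensated. For $|u|\le1\vee(\varrho/2)$ and $s\in[0,1]$ we have $\varrho(x,v+su)\in[\varrho/2,2\varrho]$. By Taylor's formula, the local terms and the jumps with $|u|\le1$ contribute at most $C\phi(\varrho)\varrho^{-\kappa}$. For $1<|u|\le\varrho/2$ the integrand is at most $C\phi(\varrho)\varrho^{-\kappa}|u|^\kappa$.

For the remaining $u$, both $|f(x,v+u)|$ and $|f(x,v)|$ are at most $\phi(3|u|)\le9\phi(|u|)$. If $\kappa=2$, then also $|\nn_vf||u|\le C\phi(|u|)$. In each of the two ranges of $|u|>1$, our bound is comparable with the minimum in the definition of $e_\phi$.
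\end{proof}

The $k$-th derivative in $r$ of $\chi(|x|^2/(jKr^2))$ is $O(r^{-k})$, uniformly in $x$. So \eqref{symbol} with $\varrho=\sigma$ is preserved, up to a constant, under multiplication by $\psi_j$.

\begin{proposition}\label{lyap}
\begin{itemize}
\item[{\rm(i)}] Under \eqref{M}, $\LL\varphi(\rho)\le-c+C\I_{\mathcal C_0}$ for a compact set $\mathcal C_0\subset\K$.
\item[{\rm(ii)}] Let $a\ge1$ and assume \eqref{EM}. If $a=1$, decrease $\vv$ suitably. Then $\V=\e^{\vv\varphi(\rho)}$ satisfies $\LL\V\le-c\V+C$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{det}, $\LL_0\varphi(\rho)\le-c$ on $\{\rho\ge R_0\}$. Together with Lemma \ref{noise} this proves (i).

For (ii) we have $\LL_0\V\le-c\vv\V$ on the same set, with $c$ independent of $\vv$, and
\[
|\nn_v\V|\le\vv\varphi'(\rho)\V,\qquad\|\nn_v^2\V\|\le C\big(\vv^2\varphi'(\rho)^2+\vv\varphi'(\rho)/\rho\big)\V.
\]
If $a>1$, then $\varphi'\to0$, so the local terms and the small jumps contribute $o(\V)$ as $\rho\to\infty$. The large jumps contribute at most
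\[
\V\int_{|u|>1}\big(\e^{\vv(\varphi(\rho+|u|)-\varphi(\rho))}-1\big)\,\nu(\dd u).
\]
This is $o(\V)$ by dominated convergence, because $\varphi(\rho+|u|)-\varphi(\rho)\le\varphi(|u|)$.

If $a=1$, we compensate all jumps. For $s\in[0,1]$ we have $\V(x,v+su)\le\e^{\vv|u|}\V(x,v)$ and $1/\rho(x,v+su)\le(1+|u|)/\rho(x,v)$. Taylor's formula gives
\[
\A\V\le C\Big(\vv^2+\frac\vv\rho\Big)\Big(1+\int|u|^2(1+|u|)\e^{\vv|u|}\,\nu(\dd u)\Big)\V.
\]
This is at most $c\vv\V/2$ when $\vv$ is small and $\rho$ is large.
\end{proof}

\begin{example}\label{ex}
The potentials of Theorem \ref{thm1} satisfy $({\bf H}_c)$ and $({\bf H}_I)$ for every $a>0$, as do all Riesz potentials $|y|^{-s}$ with $s>0$. Indeed, in each case $\nn U_I=O(|y|^{-1})$ at infinity. Near the origin $\nn U_I$ points in the direction $-y$, and $U_I=o(|\nn U_I|)$.

In the arXiv version of \cite{BFW}, the Lennard-Jones case is derived from the inequality $U\|\nn^2U\|\le C(1+|\nn U|^2)$. We do not use it, and it fails for $N\ge2$. To see this, place two particles at distance $r$ from each other and $R$ from the origin, with $r^{-13}=R^{a-1}\to\infty$. The quotient of the two sides is then at least of order $R/r$.
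\end{example}

\section{The Local Dobrushin Condition}\label{sec3}

\begin{proposition}\label{dob}
Assume that $a>1$ or that \eqref{M} holds. For every compact $\mathcal C\subset\K$ there are $T,\delta>0$ such that
\begin{equation}\label{Dob}
\|P_T(z,\cdot)-P_T(z',\cdot)\|_\var\le2(1-\delta),\qquad z,z'\in\mathcal C.
\end{equation}
\end{proposition}

The idea is to throw the particles far apart with one huge kick. On that scale the initial state, the interaction and the rest of the noise are all negligible. The \emph{times} of $2n$ further kicks then serve as coordinates for the final state.

It is convenient to use $W=V+\gamma X$. With a c\`adl\`ag path $\omega$ in place of $Z$, equation \eqref{sde} becomes
\begin{equation}\label{ode}
W_t=v+\gamma x+\omega_t-\int_0^t\nn U(X_s)\,\dd s,\qquad X_t=\e^{-\gamma t}x+\int_0^t\e^{-\gamma(t-s)}W_s\,\dd s.
\end{equation}
Write $\Psi_T(z,\omega)=(X_T,W_T)$. Gronwall's inequality gives the following stability property, for fixed $T$ and compact $\mathcal D\subset\mathscr D$. There are $\vv_0>0$ and a compact $\mathcal D'\subset\mathscr D$ such that, if $X$ stays in $\mathcal D$ on $[0,T]$, then it stays in $\mathcal D'$ after any change of $\omega$ by at most $\vv_0$ in $L^1[0,T]$. For any two paths along which $X$ stays in $\mathcal D'$,
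\begin{equation}\label{stab}
|\Psi_T(z,\omega)-\Psi_T(z,\omega')|\le C\big(\|\omega-\omega'\|_{L^1}+|\omega_T-\omega'_T|\big).
\end{equation}

By non-degeneracy, we may fix a basis $e_1,\dots,e_n$ of $\R^n$ in which each vector belongs to $\operatorname{supp}\nu$ or to the range of $A$. Let $\mathbb S=\{\sum_km_ke_k:m_k\in\{0,1,2,\dots\}\}$.

\begin{lemma}\label{control}
Under the assumption of Proposition \ref{dob}, let $z_1,z_2\in\K$. There exist
\begin{itemize}
\item a compact neighbourhood $O$ of $\{z_1,z_2\}$ and a compact set $\mathcal D\subset\mathscr D$;
\item numbers $T,M>0$ with $\Pp(\sup_{t\le T}|Z_t|\le M)>0$;
\item a closed ball $\mathbb B\subset\R^{2n}$ and paths $h^\xi=\sum_{j=0}^{2n}k_j\I_{[t_j(\xi),T]}$, $\xi\in\mathbb B$, where $k_j\in\mathbb S$ and $t_j:\mathbb B\to[0,T)$ is Lipschitz;
\item an affine bijection $\Theta$ of $\R^{2n}$, and a continuous injection $\Lambda:\mathbb B\to\R^{2n}$ whose image contains a closed ball $B(q,3\delta_0)$, $\delta_0>0$,
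\end{itemize}
with the following property. For all $z\in O$, $\xi\in\mathbb B$ and c\`adl\`ag $r$ with $\|r\|_\infty\le M$, the position $X$ driven by $h^\xi+r$ stays in $\mathcal D$ on $[0,T]$, and
\begin{equation}\label{close}
|\Theta\Psi_T(z,h^\xi+r)-\Lambda(\xi)|\le\delta_0.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a cone without collisions.} Call a vector rational if its coordinates in the basis $(e_k)$ are rational. Choose a rational $\zeta_0$ with positive coordinates such that all $\zeta_0^{(i)}$ are non-zero, and $\zeta_0^{ij}\notin\R x^{ij}$ for all $i<j$ and both positions $x$ of $z_1,z_2$. This excludes only finitely many proper subspaces, because $d\ge2$.

Let $\Gamma$ be a sufficiently narrow closed circular cone around $\zeta_0$, and let $O$ be sufficiently small. Then the elements of $\Gamma$ have nonnegative coordinates and nonnegative mutual inner products. For some $c_*>0$, all $(x,v)\in O$ and all $y\in\Gamma$,
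\begin{equation}\label{cone}
|y^{(i)}|\ge c_*|y|,\qquad|y^{ij}|\ge c_*|y|,\qquad|x^{ij}+y^{ij}|\ge c_*(1+|y|).
\end{equation}
Below we choose rational $\zeta_1,\dots,\zeta_{2n}\in\Gamma$ and put $k_j=L\zeta_j$ and $t_0=0$. The number $L$ tends to infinity along multiples of a common denominator, so $k_j\in\mathbb S$.

\emph{Step 2: the scales.} Let $g(t)=(1-\e^{-\gamma t^+})/\gamma$, $\ell=Lg(T)$ and $m=T\ell^{a-1}$. Thus $\ell$ is the distance travelled and $m$ is the impulse of the confining force. We choose $T$ and $M$, depending on $L$, so that
\begin{equation}\label{scales}
\ell\to\infty,\qquad(1+M)/m\to0,\qquad m/L\to0.
\end{equation}

If $a>1$, take $M=1$ and $T=L^{-\beta}$ with $(a-2)^+/a<\beta<(a-1)/a$. Then $T\to0$, $\ell\simeq L^{1-\beta}$ and $m\simeq L^{a-1-a\beta}$, which gives \eqref{scales}.

If $a\le1$, then $Z$ is centred and has a moment of order $2-a\in[1,2)$. By the Marcinkiewicz--Zygmund law of large numbers, there is $M=M(T)=o(T^{1/(2-a)})$ with $\Pp(\sup_{t\le T}|Z_t|\le M)\ge1/2$. Take $T=\beta L^{2-a}$. For fixed $\beta>0$ we have $M=o(L)$ and $m\sim\gamma^{1-a}\beta L$. Letting $\beta=\beta(L)\to0$ slowly enough, we obtain \eqref{scales} and $T\to\infty$.

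\emph{Step 3: comparison with free motion.} All estimates in this step are uniform in $z\in O$, in $r$ and in the times $t_j$. Put $Y_t=L\sum_jg(t-t_j)\zeta_j\in\Gamma$. Then $|Y_t|\simeq Lg(t)$, and concavity of $g$ on $[0,\infty)$ gives
\begin{equation}\label{Y}
cs\ell\le|Y_{Ts}|\le C\ell,\qquad0\le s\le1.
\end{equation}
By \eqref{ode},
\begin{equation}\label{err}
|X_t-x-Y_t|\le g(t)\Big(|v|+M+\int_0^t|\nn U(X_s)|\,\dd s\Big).
\end{equation}
As long as $|X_t-x-Y_t|\le\frac{c_*}4(1+|Y_t|)$, \eqref{cone} shows that $|X_t^{ij}|$ and $1+|X_t^{(i)}|$ are comparable with $1+|Y_t|$. During this time, therefore,
\begin{equation}\label{force}
|\nn U(X_{Ts})|\le C(1+|Y_{Ts}|)^{a-1}\le C\ell^{a-1}s^{-(1-a)^+}.
\end{equation}
The last function is integrable in $s$. So the right side of \eqref{err} is at most $Cmg(t)\le C(m/L)|Y_t|$. For large $L$, a continuity argument shows that these estimates hold on all of $[0,T]$. In particular, $X$ stays in a compact set $\mathcal D\subset\mathscr D$ depending on $L$.

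Put $y^L(s)=Y_{Ts}/\ell$ and $F(y)=(ac_0|y^{(i)}|^{a-2}y^{(i)})_{i\le N}$. We have shown that $X_{Ts}/\ell-y^L(s)\to0$ uniformly. By $({\bf H}_c)$ and $({\bf H}_I)$, $\ell^{1-a}\nn U(\ell y)\to F(y)$ locally uniformly on the open set where all $y^{(i)}$ and $y^{ij}$ are non-zero. This set contains $\Gamma\setminus\{0\}$. Define
\[
\Theta(X,W)=\Big(\frac X\ell,\ \frac{\sum_jk_j-W}m\Big).
\]
Using \eqref{ode} and \eqref{scales}, and using \eqref{Y} and \eqref{force} for small $s$, we obtain
\begin{equation}\label{limit}
\Theta\Psi_T(z,h^\xi+r)=\Big(y^L(1),\ \int_0^1F(y^L(s))\,\dd s\Big)+o(1).
\end{equation}
It now suffices to arrange that the right side converges, uniformly for $\xi$ near some point $\xi^*$, to a $C^1$ map $\Lambda$ with $D\Lambda(\xi^*)$ invertible. The inverse function theorem then provides $\mathbb B$, $q$ and $\delta_0$, and \eqref{close} holds for large $L$. We shall use that $DF(y)$ is block diagonal, with blocks
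\begin{equation}\label{hess}
ac_0|y^{(i)}|^{a-2}\big(\mathrm{Id}+(a-2)\,\mathbf n(y^{(i)})\otimes\mathbf n(y^{(i)})\big).
\end{equation}

\emph{Step 4: the case $a>1$.} Let $\zeta_1,\dots,\zeta_n\in\Gamma$ be a rational basis, and let $\zeta_{n+j}=\zeta_j$. Put $t_j=T\xi_j$ for $1\le j\le2n$, and $\xi_j^*=1/3$, $\xi^*_{n+j}=2/3$ for $j\le n$. As $T\to0$, $y^L$ converges uniformly to
\[
y_\xi(s)=s\zeta_0+\sum_{j=1}^{2n}(s-\xi_j)^+\zeta_j.
\]
The limit $\Lambda(\xi)=(y_\xi(1),\int_0^1F(y_\xi(s))\,\dd s)$ is $C^1$, with
\[
\partial_j\Lambda(\xi)=-\Big(\zeta_j,\ \int_{\xi_j}^1DF(y_\xi(s))\,\dd s\;\zeta_j\Big).
\]
At $\xi^*$ we get $\partial_{n+j}\Lambda-\partial_j\Lambda=(0,S\zeta_j)$, where $S=\int_{1/3}^{2/3}DF(y_{\xi^*}(s))\,\dd s$. By \eqref{hess}, $S$ is positive definite. Hence $D\Lambda(\xi^*)$ is invertible.

\emph{Step 5: the case $a\le1$.} The map $F$ sends no non-empty open set into an affine hyperplane. Indeed, if $\<l,F\>$ is constant on such a set, then $DF(y)l=0$ there. By \eqref{hess}, $l^{(i)}$ is then parallel to $y^{(i)}$ for all $y$ in an open set, so $l=0$ because $d\ge2$.

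We can therefore choose rational $\zeta_1,\dots,\zeta_n\in\Gamma$, one after another, so that $F(y_0),\dots,F(y_n)$ are affinely independent, where $y_j=\zeta_0+\dots+\zeta_j$. Let $\zeta_{n+1},\dots,\zeta_{2n}\in\Gamma$ be a rational basis. For $1\le j\le n$ put
\[
t_j=T\xi_j,\quad\xi^*_j=\frac j{n+1},\qquad t_{n+j}=T-\xi_{n+j},\quad\xi^*_{n+j}=1.
\]
Now $T\to\infty$. Away from the points $0,\xi_1,\dots,\xi_n,1$, the path $y^L$ converges uniformly to the step function with successive values $y_0,\dots,y_n$. Also $|F(y^L(s))|\le Cs^{a-1}$. So the limit in \eqref{limit} is
\[
\Lambda(\xi)=\Big(y_n+\gamma\sum_{j=1}^ng(\xi_{n+j})\zeta_{n+j},\ \ F(y_n)-\sum_{j=1}^n\xi_j\big(F(y_j)-F(y_{j-1})\big)\Big),
\]
and its derivative is invertible.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{dob}$]
The left side of \eqref{Dob} is nonincreasing in $T$. By compactness of $\mathcal C\times\mathcal C$, it is enough to prove \eqref{Dob} on each set $O$ given by Lemma \ref{control}.

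We first replace $h^\xi$ by a perturbation that the noise can realise. Since $k_j\in\mathbb S$, the path $h^\xi$ is a finite sum of terms $e_k\I_{[t_j(\xi),T]}$. Fix a small $\vv>0$ and modify each term as follows.
\begin{itemize}
\item If $e_k$ is in the range of $A$, use the ramp $t\mapsto e_k\min\{1,(t-t_j(\xi))^+/\vv\}$.
\item Otherwise use $u\I_{[t_j(\xi)+s,T]}$. Here $s$ is uniform on $(0,\vv)$, and the law of $u$ is the normalised restriction of $\nu$ to the ball $B(e_k,\vv)$.
\end{itemize}
All the variables $s,u$ are independent, independent of $Z$, and the same for all $\xi$. Call the resulting path $\tilde h^\xi$. For small $\vv$, the endpoint $\tilde h^\xi_T$ does not depend on $\xi$, and
\begin{equation}\label{tilde}
\|\tilde h^\xi-h^\xi\|_{L^1}+|\tilde h^\xi_T-h^\xi_T|\le C\vv,\qquad\|\tilde h^\xi-\tilde h^{\xi'}\|_{L^1}\le C|\xi-\xi'|.
\end{equation}

Let $\mathbf P$ be the law of $Z$ on $[0,T]$. Let $\mathbf Q$ be the law of $Z+\tilde h^\xi$, where $\xi$ is independent and uniform on $\mathbb B$. Then $\mathbf Q\ll\mathbf P$. Indeed, for fixed $\xi$ the ramps are a Cameron--Martin shift of the Gaussian part. The other terms add to the Poisson random measure finitely many independent points, whose laws are absolutely continuous with respect to its intensity $\dd t\otimes\nu$. This preserves null sets, by the multivariate Mecke formula \cite[Theorem 4.4]{LP}.

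Fix $z\in O$, the variables $s,u$, and a path $Z$ with $\sup_{t\le T}|Z_t|\le M$. Consider the map
\[
\mathcal F(\xi)=\Theta\Psi_T(z,Z+\tilde h^\xi).
\]
By \eqref{stab}, \eqref{close} and \eqref{tilde}, for small $\vv$ we have $|\mathcal F-\Lambda|\le2\delta_0$ on $\mathbb B$, and $\mathcal F$ is Lipschitz with a constant $C_1$. Neither $\vv$ nor $C_1$ depends on the data just fixed.

For $y_0\in B_0:=B(q,\delta_0)$, the continuous map $y\mapsto y-\mathcal F(\Lambda^{-1}y)+y_0$ sends $B(q,3\delta_0)$ into itself. By Brouwer's theorem it has a fixed point. Hence $\mathcal F(\mathbb B)\supset B_0$. It follows that $\operatorname{Leb}(E\cap B_0)\le C_1^{2n}\operatorname{Leb}(\mathcal F^{-1}E)$ for every Borel set $E$. Integrating over $Z$, $s$ and $u$, we find $c>0$ such that
\[
\mathbf Q\big(\Theta\Psi_T(z,\cdot)\in E\big)\ge c\operatorname{Leb}(E\cap B_0),\qquad z\in O.
\]
By absolute continuity, there is $\delta>0$ such that every event of $\mathbf Q$-probability at least $c\operatorname{Leb}(B_0)/2$ has $\mathbf P$-probability at least $\delta$. For every $E$, either $E$ or its complement contains half of the volume of $B_0$. Thus, for every Borel set $E'\subset\K$, either $P_T(z,E')\ge\delta$ for all $z\in O$, or $P_T(z,\K\setminus E')\ge\delta$ for all $z\in O$. This gives \eqref{Dob}.
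\end{proof}

\section{Proof of Theorem \ref{thm1} and General Result}\label{sec4}

We begin with upper and lower tail estimates. Put $\mu^z_t=t^{-1}\int_0^tP_s(z,\cdot)\,\dd s$ and $\tau_B=\inf\{t\ge0:\Xi_t\in B\}$.

\begin{lemma}\label{upper}
Assume \eqref{M}. For $t>0$ and $R\ge R_0\vee\rho(z)$,
\begin{align}
\mu^z_t(\rho>2R)&\le Ce_\varphi(R/2)\,\mu^z_t(\rho>R/2)+C\int_{|u|>R/2}\varphi(|u|)\,\nu(\dd u),\label{up1}\\
P_t(z,\rho>2R)&\le Ct\big(\varphi(R)^{-1}\mu^z_t(\rho>R/2)+\nu(|u|>R/2)\big).\label{up2}
\end{align}
\end{lemma}

\begin{proof}
Let $f_1=\varphi(\rho)\chi(\rho/R)$ and $f_2=\varphi(R)\chi(\rho/R)$. Both vanish at $z$, and both satisfy \eqref{symbol} with $\phi=\varphi$, uniformly in $R$. By Lemma \ref{det}, $\LL_0f_1\le-c\I_{\{\rho>2R\}}$ and $\LL_0f_2\le0$.

On $\{\rho>R/2\}$, Lemma \ref{noise} gives $\A f_i\le Ce_\varphi(R/2)$. On $\{\rho\le R/2\}$ we have $\A f_i=\int_{|u|>R/2}f_i(x,v+u)\,\nu(\dd u)$, where $f_1(x,v+u)\le4\varphi(|u|)$ and $f_2\le\varphi(R)$. By (D1), $0\le P_tf_i(z)\le t\mu^z_t(\LL f_i)$, and both estimates follow.
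\end{proof}

\begin{lemma}\label{lower}
Assume \eqref{M}. Let $\mu$ be an invariant probability measure and $B$ a compact set with $\mu(B)>0$. For all large $R$ and all $R'\ge2R$,
\begin{gather}
\mu(D_R)\ge c\,(\varphi(R')-\varphi(R))\,\nu(|u|>2R'),\label{lo1}\\
\Pp_z(\tau_B>c\varphi(R))\ge1/2,\qquad z\in D_R.\label{lo2}
\end{gather}
\end{lemma}

\begin{proof}
For $R\ge R_0$ and $R'\ge2R$, put $\Delta=\varphi(R')-\varphi(R)$ and
\[
G_{R,R'}(r)=\Delta\,\chi\Big(1+\frac{\varphi(r)-\varphi(R)}\Delta\Big).
\]
This function vanishes for $r\le R$, equals $\Delta$ for $r\ge R'$, and has $0\le G_{R,R'}'\le C\varphi'$. Since $r\varphi'(r)\le C\Delta$ for $r\le R'$, it satisfies \eqref{symbol} with $\phi=\varphi$, uniformly in $R$ and $R'$. Lemmas \ref{det} and \ref{noise} give
\begin{equation}\label{slow}
\LL\big(G_{R,R'}(\sigma)\psi_j\big)\ge-C\quad\text{on }\K.
\end{equation}

Let $f=G_{R,R'}(\sigma)\psi_1$, so that $\{f>0\}\subset D_R$. Every zero of $f$ is a minimum, so there $\LL f\ge\int f(x,v+u)\,\nu(\dd u)\ge0$. For large $R$ and $(x,v)\in B$, we have $f(x,v)=0$, and $f(x,v+u)=\Delta$ whenever $|u|>2R'$. Thus (D2) yields
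\[
0\ge\mu(\LL f)\ge\mu(B)\,\Delta\,\nu(|u|>2R')-C\mu(D_R),
\]
which is \eqref{lo1}.

Next fix $R_1\ge R_0$ with $B\subset\{\sigma\le R_1\}$, and let $f=G_{R_1,R}(\sigma)\psi_2$. This function vanishes on $B$, and on $D_R$ it equals its maximum $\Delta'=\varphi(R)-\varphi(R_1)$. By \eqref{slow} and optional stopping, $\Delta'\,\Pp_z(\tau_B>t)\ge\Delta'-Ct$ for $z\in D_R$. This proves \eqref{lo2}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm1}$]
\emph{Step 1: sufficiency in {\rm(i)}.} Assume \eqref{M} and fix a compact set $\mathcal C$. By \eqref{up1}, the family $\{\mu^z_t:z\in\mathcal C,\ t>0\}$ is tight in $\K$. The Krylov--Bogoliubov argument gives an invariant probability measure $\mu$.

Put $\eta^z_t=P_t(z,\cdot)-\mu$; its total variation norm is nonincreasing in $t$. Given $\vv>0$, choose a compact $\mathcal C'$ whose complement has mass at most $\vv/8$ under $\mu$ and under every measure of the tight family. Let $T,\delta$ be given by Proposition \ref{dob} for $\mathcal C'$.

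Suppose that $z\in\mathcal C$ and $\|\eta^z_t\|_\var\ge\vv$. The times $s\le t$ with $P_s(z,\K\setminus\mathcal C')\le\vv/4$ form a set of measure at least $t/2$. At each such time, the positive and the negative part of $\eta^z_s$ both give mass at least $\vv/4$ to $\mathcal C'$. So \eqref{Dob} gives $\|\eta^z_{s+T}\|_\var\le\|\eta^z_s\|_\var-\delta\vv/2$. Therefore
\[
\frac{t\delta\vv}4\le\int_0^t\big(\|\eta^z_s\|_\var-\|\eta^z_{s+T}\|_\var\big)\,\dd s\le2T.
\]
Hence $\|\eta_t^z\|_\var\to0$ uniformly on $\mathcal C$, and $\mu$ is unique.

\emph{Step 2: sufficiency in {\rm(ii)} and {\rm(iii)}.} This is a form of Harris' theorem, and we include the short argument. For $\V$ as in Proposition \ref{lyap}(ii) we have $P_t\V\le\e^{-ct}\V+C$, and hence $\mu(\V)<\infty$. Thus
\[
\|\eta^z_{2t}\|_\V\le|\eta^z_t|(P_t\V)\le C\e^{-ct}\V(z)+C\|\eta^z_t\|_\var.
\]
As $\V$ has compact sublevel sets, Step 1 shows that $\omega(t):=\sup_z\|\eta^z_t\|_\V/\V(z)$ tends to $0$. The function $\omega$ is bounded. It is also submultiplicative, because
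\begin{equation}\label{semi}
\eta^z_{s+t}=\int\eta^{z'}_t\,\eta^z_s(\dd z').
\end{equation}
So $\omega$ decays exponentially. For $a\ge2$ take $\vv=\theta$; then $\V\simeq H^{\theta/2}$, and we obtain \eqref{weighted}.

\emph{Step 3: necessity in {\rm(i)}.} Let $\mu$ be an invariant probability measure. We show that $J_\phi<\infty$ for the following gauges $\phi$ of order $\kappa$. If $a>1$, take $\phi=\varphi$ and $\kappa=1$. If $a\le1$, first take $\phi(r)=r$ and $\kappa=1$. This gives $\Ee|Z_1|<\infty$, so $Z$ is centred. If $a<1$, then repeat the argument with $\phi=\varphi$ and $\kappa=2$. In every case $\phi'(r)\le Cr^{1-\bar a}$.

For $L\ge1$ let
\[
\phi_L(r)=\Big(\frac1{\phi(r)}+\frac1{Lr^{\kappa-1}}\Big)^{-1}.
\]
This is a gauge of order $\kappa$ with $J_{\phi_L}<\infty$, and $\phi_L\uparrow\phi$ as $L\to\infty$. It satisfies $0\le\phi_L'\le2\phi'$ and $|\phi_L^{(k)}|\le C\phi_Lr^{-k}$ for $k\le2$, uniformly in $L$.

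Let $f=\phi_L(\sigma)\psi_1$. On each compact set, $f$ and its first two derivatives are bounded uniformly in $L$. Lemmas \ref{det} and \ref{noise} therefore give $\LL f\ge-C_1(1+J_{\phi_L})$ on $\K$, with $C_1$ independent of $L$. If $B$ is compact, $(x,v)\in B$ and $|u|$ is large, then $f(x,v+u)\ge\phi_L(|u|/2)\ge\phi_L(|u|)/4$. Hence $\LL f\ge J_{\phi_L}/4-C_B$ on $B$, with $C_B$ independent of $L$. By (D2),
\[
\Big(\frac{\mu(B)}4-C_1\,\mu(\K\setminus B)\Big)J_{\phi_L}\le C_1+C_B.
\]
Choose $B$ so large that the bracket is positive, and let $L\to\infty$.

\emph{Step 4: necessity in {\rm(iii)}.} By Step 3, \eqref{M} holds. Taking $t=0$ in \eqref{weighted} gives $\mu(\sigma^\theta)<\infty$. By \eqref{lo1} with $R'=2R$,
\begin{equation}\label{flux}
\nu(|u|>4R)\le C\mu(D_R)\le C\mu(\sigma\ge R)
\end{equation}
for large $R$, and the moment condition follows. Note that \eqref{flux} holds for every $a>0$.

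\emph{Step 5: necessity in {\rm(ii)}.} We use the following standard fact \cite[Theorems 14.3.7, 15.0.1 and 15.2.6]{MT}. Suppose that a Markov chain converges to its invariant probability measure $\mu$ in total variation, at a geometric rate, from every starting point. Then, under $\Pp_\mu$, the entrance time into any set of positive $\mu$-measure has an exponential moment.

Assume exponential ergodicity, so that \eqref{M} holds. Fix a compact $B$ with $\mu(B)>0$. Applying the above fact to the chain $(\Xi_k)_{k\ge0}$ gives
\begin{equation}\label{kendall}
\Pp_\mu(\tau_B>t)\le C\e^{-ct}.
\end{equation}
By \eqref{lo2}, $\mu(D_R)\le C\e^{-c\varphi(R)}$. Together with \eqref{flux}, this proves \eqref{EM}.

It remains to exclude $a<1$. Let $\bar W$ and $\bar Z$ be the first coordinates of $\sum_iW^{(i)}$ and $\sum_iZ^{(i)}$. The interaction forces cancel in the sum, and $\nn U_c$ is bounded. So $|\bar W_t-\bar W_0-\bar Z_t|\le C_2t$. The law of $\bar Z_1$ is infinitely divisible and not a point mass, hence it has unbounded support \cite[Corollary 24.4]{Sato}. There is thus $\beta>0$ with
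\[
\Pp\big(|\bar Z_k|\ge(C_2+2\sqrt N)k\big)\ge\beta^k,\qquad k=1,2,\dots
\]
If $\Xi_0\in B$ and $k$ is large, then on this event $\tau:=\inf\{t:|W_t|\ge k\}\le k$. By \eqref{ode},
\[
|X_\tau|\le|X_0|\vee(k/\gamma)\le|W_\tau|/\gamma,
\]
so $\Xi_\tau\in D_{k/2}$. By \eqref{lo2} and the strong Markov property, the stationary process avoids $B$ during $[k,ck^{2-a}]$ with probability at least $\mu(B)\beta^k/2$. By stationarity, and since $2-a>1$, this contradicts \eqref{kendall}.

\emph{Step 6: proof of {\rm(iv)}.} Fix $z$. The hypothesis gives $\int_{|u|>R}\varphi(|u|)\,\nu(\dd u)\le C\varphi(R)^{1-p}$, and in particular \eqref{M}. Put $w(R)=\varphi(R)^{p-1}\sup_t\mu^z_t(\rho>R)$. Since $e_\varphi\to0$, \eqref{up1} gives $w(4R)\le w(R)/2+C$ for large $R$. So $w$ is bounded. Letting $t\to\infty$, and using \eqref{up2}, we get for all large $R$ and all $t$
\begin{equation}\label{tails}
\mu(\rho>R)\le C\varphi(R)^{1-p},\qquad P_t(z,\rho>R)\le C_3\,t\,\varphi(R)^{-p}.
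\end{equation}

For the lower bound, apply \eqref{lo1} with $\varphi(R')=4\varphi(R)$, and recall that $\sigma\le C\rho$. This gives $\mu(\rho>R)\ge c_3\varphi(R)^{1-p}$ for large $R$. For large $t$, choose $R$ with $\varphi(R)=2C_3t/c_3$. Then
\[
\|\eta^z_t\|_\var\ge\mu(\rho>R)-P_t(z,\rho>R)\ge\tfrac12c_3\varphi(R)^{1-p}\ge ct^{1-p}.
\]

For the upper bound, Proposition \ref{lyap}(i) and (D1) give $\Ee_{z'}\tau_{\mathcal C_0}\le C\varphi(\rho(z'))$. By the strong Markov property,
\[
\|\eta^{z'}_t\|_\var\le\frac{C\varphi(\rho(z'))}t+\sup_{z''\in\mathcal C_0}\|\eta^{z''}_{t/2}\|_\var.
\]
By Step 1, there is $\vv>0$ such that, for large $t$, the right side is at most $2^{-p}$ whenever $\varphi(\rho(z'))\le\vv t$. Now \eqref{semi} and \eqref{tails} give
\[
\|\eta^z_{2t}\|_\var\le2^{-p}\|\eta^z_t\|_\var+2|\eta^z_t|(\varphi(\rho)>\vv t)\le2^{-p}\|\eta^z_t\|_\var+Ct^{1-p}.
\]
Hence $t^{p-1}\|\eta^z_t\|_\var$ is bounded. By monotonicity of $\|\eta^z_t\|_\var$, both bounds extend to all $t\ge1$.
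\end{proof}

The specific form of the potentials entered only through Example \ref{ex}. We have therefore proved the following general result.

\begin{theorem}\label{thm2}
Let $d\ge2$, let $U$ be given by \eqref{pot} with $({\bf H}_c)$ and $({\bf H}_I)$, and let $Z$ be as in Theorem \ref{thm1}. Then assertions {\rm(i)--(iv)} of Theorem \ref{thm1} hold. Moreover, if $a\ge1$ and \eqref{EM} holds, then for all small $\vv>0$ there are $C,\lambda>0$ such that
\[
\|P_t(z,\cdot)-\mu\|_\V\le C\V(z)\e^{-\lambda t},\qquad z\in\K,\ t\ge0,
\]
where $\V=\e^{\vv\varphi(\rho)}$ and $\rho^2\simeq H+|x|^2$.
\end{theorem}

\end{document}
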